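\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}\allowdisplaybreaks
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Be}[1]{\dot B^{-1}_{\infty,#1}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The critical spaces containing $\dot B^{-1}_{\infty,1}$ in which\\[2pt] the Navier--Stokes equations are well-posed}

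\vspace*{0.6cm}

\begin{minipage}{13.5cm}
\footnotesize {\bf Abstract.} Wang proved that the system
$$u_t-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \dv u=0,\quad u(0)=a$$
on $\R^n$, $n\ge2$, is ill-posed in $\Be q$, $1\le q\le2$, although these spaces lie in $BMO^{-1}$. We settle the same question for every translation and scale invariant Banach space $Y\supset\Be1$ with the Fatou property. The solution map is continuous at the origin of $Y$ if and only if $\G\subset Y\subset BMO^{-1}$, where $\G$ consists of the fields $\PP\dv R$ with $R$ a bounded symmetric tensor. In that case the map is analytic. We also construct one bounded datum with spectrum in an annulus, all of whose small nonzero multiples generate solutions that lie outside every critical space $Y\not\supset\G$ at every positive time. In particular, their $\Be q$ norms are infinite for all $t>0$ and all $q<\infty$. Finally, for $q\le 2$, norm inflation occurs at every point of $\Be q$, and the solution with a generic datum is unbounded in this space near $t=0$.
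\end{minipage}
\end{center}

\section{Introduction}

Let $n\ge2$. This paper concerns the incompressible Navier--Stokes equations (NS)
\begin{equation}\label{NS}
u_t-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \dv u=0,\quad u(0,x)=a(x)
\end{equation}
for a velocity $u$ and a pressure $p$ on $(0,\infty)\times\R^n$. Data are always real and divergence free. Let $\PP$ be the Leray projection. For a bounded field $R$ of symmetric matrices put $\D R=\PP\dv R$, that is,
$$\langle\D R,\phi\rangle=-\int R:\nabla\PP\phi\,dx,\qquad\phi\in\Sc .$$
Since $\nabla\PP\phi\in L^1$, the operator $\D$ takes weak* convergence in $L^\infty$ to convergence in $\Sc'$. It annihilates constant matrices and fields of the form $\pi(x)I$. With $u\odot v=\frac12(u\otimes v+v\otimes u)$, the integral form of \eqref{NS} is
\begin{equation}\label{mild}
u=e^{t\Delta}a-\Bl(u,u),\qquad \Bl(u,v)=\D V(u,v),\qquad V(u,v)(t)=\int_0^te^{(t-s)\Delta}(u\odot v)(s)\,ds .
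\end{equation}

The equations are preserved by $u\mapsto\lambda u(\lambda^2t,x_0+\lambda x)$. By a \emph{critical space} we mean a Banach space $Y$ of divergence free fields, continuously embedded in $\Sc'$, such that
\begin{align}
&\|\lambda f(x_0+\lambda\,\cdot)\|_Y=\|f\|_Y&&\text{for all }\lambda>0,\ x_0\in\R^n,\label{inv}\\
&\|f\|_Y\le\liminf\|f_m\|_Y&&\text{whenever }f_m\to f\text{ in }\Sc'.\label{fatou}
\end{align}
In the Fatou property \eqref{fatou}, $\|f\|_Y=\infty$ if $f\notin Y$. Up to equivalence of norms, examples are the divergence free parts of $L^n$, $\dot B^{n/p-1}_{p,q}$, $\dot F^{-1}_{\infty,q}$ and $BMO^{-1}=\dot F^{-1}_{\infty,2}$. We denote these parts by the same symbols.

Small data give global solutions in $L^n$ (Kato) and in $\dot B^{n/p-1}_{p,q}$, $p<\infty$ (Cannone, Planchon, Chemin); see \cite{LR}, and see \cite{AT} for sufficient conditions on an abstract space. Koch and Tataru \cite{KT} reached $BMO^{-1}$. To state their theorem, put for $0<T\le\infty$
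$$\|u\|_{X_T}=\sup_{0<t<T}\sqrt t\,\|u(t)\|_\infty+\sup_{x\in\R^n,\ r^2<T}\Big(\frac1{|B(x,r)|}\int_0^{r^2}\!\!\int_{B(x,r)}|u|^2\,dy\,dt\Big)^{1/2},$$
and $\|a\|_{(T)}=\|e^{t\Delta}a\|_{X_T}$. Thus $\|a\|_{(\infty)}=\|a\|_{BMO^{-1}}$.

\begin{thm}[\cite{KT}]\label{KT}
There is $C_0=C_0(n)$ such that $\|\Bl(u,v)\|_{X_T}\le C_0\|u\|_{X_T}\|v\|_{X_T}$ for $0<T\le\infty$. Put $\varepsilon_0=1/(8C_0)$. If $\|a\|_{(T)}\le\varepsilon_0$, then \eqref{mild} has exactly one solution $u[a]$ with $\|u[a]\|_{X_T}\le2\varepsilon_0$. It depends analytically on $a$, and $\|u[a]-u[a']\|_{X_T}\le2\|a-a'\|_{(T)}$.
\end{thm}

Call $a$ \emph{admissible} if $\|a\|_{(T)}\le\varepsilon_0$ for some $T$. We have $\|a\|_{(T)}\le2\sqrt T\|a\|_\infty$. So $\|a\|_{(T)}\to0$ as $T\to0$ for all $a\in L^\infty$ and, by density, for all $a\in\Be2\subset BMO^{-1}$. We continue $u[a]$ as a bounded mild solution up to its maximal time $T^*(a)$. Recall that bounded mild solutions are unique and smooth, that a bound in $L^\infty$ controls all derivatives at later times, and that $\|u(t)\|_\infty\to\infty$ as $t\to T^*$ if $T^*<\infty$ \cite{GIM,LR}.

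On the negative side, Bourgain and Pavlovi\'c \cite{BP} found norm inflation in $\Be\infty$. Germain \cite{Ge}, Yoneda \cite{Yo} and Deng and Yao \cite{DY} treated $\Be q$ and $\dot F^{-1}_{\infty,q}$ for $q>2$. None of these spaces lies in $BMO^{-1}$. Wang \cite{Wa}, whose paper is our starting point, showed that ill-posedness also occurs inside $BMO^{-1}$. For $1\le q\le2$, small $\delta$ and each large $N$, he constructed $u_0$ with $\|u_0\|_{\Be q}\lesssim1$ and a time $t\le1/N$ such that
\begin{equation}\label{wang}
\|u[\delta u_0](t)\|_{\Be q}\ge(\log N)^{1/(2q)} .
\end{equation}
Cui \cite{Cui} determined the logarithmic weights that restore well-posedness, at the price of scale invariance. Palasek \cite{Pa} obtained arbitrary growth of the $B^{-1}_{\infty,\infty}$ norm from a sufficiently large ball of $B^{-1}_{\infty,1}(\mathbb T^3)$. Uniqueness in these spaces is a separate question, studied in \cite{CP,Fu,CLY}; all our statements concern the solution $u[a]$.

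So a critical space can fail by being too large or by being too small. Our main result locates both thresholds. Define
$$\G=\{\D R:\ R\in L^\infty\text{ symmetric}\},\qquad\|f\|_\G=\inf\{\|R\|_\infty:\ f=\D R\}.$$
This is a solenoidal and symmetric version of Meyer's space $G=\dv L^\infty$ \cite{Me}. It is a critical space, $\Be1\subsetneq\G\subsetneq BMO^{-1}$, and $\G\not\subset\Be q$ for $q<\infty$ (Proposition \ref{embed}). We allow different spaces for the datum and for the solution.

\begin{thm}[Classification]\label{main}
Let $n\ge2$ and let $Z,Y$ be critical spaces with $\Be1\subset Z$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] For some $T>0$, $\sup_{0<t<\min(T,T^*(a))}\|u[a](t)\|_Y\to0$ as $\|a\|_Z\to0$ with $a\in Z\cap L^\infty$.
\item[\rm(ii)] The map $a\mapsto u[a]$ is defined and analytic from a neighbourhood of $0$ in $Z$ into the space of bounded functions $(0,\infty)\to Y$.
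\item[\rm(iii)] $Z\subset BMO^{-1}$ and $Z+\G\subset Y$.
\end{itemize}
In particular, NS is well-posed for small data in a critical space $Y\supset\Be1$ if and only if
$$\G\subset Y\subset BMO^{-1}.$$
\end{thm}

The hypothesis $\Be1\subset Z$ says that $Z$ contains the bounded fields with spectrum in an annulus. It cannot be omitted, as $Z=Y=L^n$ shows.

The next two theorems describe what happens when $\G\not\subset Y$. The first replaces the sequence of data in \eqref{wang} by one datum, the special times by all times, and the right-hand side by $+\infty$.

\begin{thm}[A universal datum]\label{univ}
Let $n\ge2$. There are $\delta_0>0$ and a datum $u_0\in L^\infty$ with spectrum in $\{1/2\le|\xi|\le3/2\}$ such that, for all $0<\delta\le\delta_0$, all $t>0$ and every critical space $Y$,
\begin{equation}\label{lower}
\|u[\delta u_0](t)\|_Y\ge\tfrac12\,\delta^2(1-e^{-2t})\sup_{\|f\|_\G\le1}\|f\|_Y .
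\end{equation}
Moreover, $u[\delta u_0](t)\in Y$ if and only if $\G\subset Y$. In particular, $u_0\in\Be1$, but $\|u[\delta u_0](t)\|_{\Be q}=\infty$ for all $t>0$ and $q<\infty$.
\end{thm}

This datum does not decay, and its solution leaves $Y$ through low frequencies. The same obstruction also acts through high frequencies on decaying data.

\begin{thm}[Inflation at every datum]\label{gen}
There is $\varepsilon_1=\varepsilon_1(n)>0$ such that the following holds for $1\le p<n$ and every critical space $Y\not\supset\G$.
\begin{itemize}
\item[\rm(a)] Let $\|a\|_{(T)}\le\varepsilon_1$ for some $T$, which is true for every $a\in\Be2$. For every $N\ge 1$ there are a divergence free $h\in\Sc$ and $0<t<\min(1/N,T^*(a+h))$ with
$$\|h\|_{\Be1}+\|h\|_p<1/N,\qquad\|u[a+h](t)\|_Y>N .$$
\item[\rm(b)] Let $1\le q\le2$. The data $a$ with $\limsup_{t\to0}\|u[a](t)\|_Y=\infty$ form a residual set in $\Be q$, and also in $\Be q\cap L^p$.
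\end{itemize}
\end{thm}

For $n\ge3$ this covers data of finite energy. The upper threshold comes from the following result. Note that $Z$ is not assumed to contain $BMO^{-1}$, nor to be stable under rotations or multiplication by cut-off functions.

\begin{thm}[Spaces not contained in $BMO^{-1}$]\label{large}
Let $Z$ be a critical space with $\Be1\subset Z\not\subset BMO^{-1}$. For every $N\ge1$ there are $a\in Z\cap L^\infty$ and $0<t<\min(1/N,T^*(a))$ with
$$\|a\|_Z<1/N,\qquad\sqrt t\,\|u[a](t)\|_\infty>N .$$
If $n=2$, the statement also holds with $\|u[a](t)\|_{\Be\infty}$ in place of $\sqrt t\,\|u[a](t)\|_\infty$.
\end{thm}

For $n\ge3$ and such a general $Z$, we prove discontinuity in every critical norm, but we do not claim inflation of the $\Be\infty$ norm.

We fix some notation. We write $A\lesssim B$ for $A\le CB$. Matrices carry the scalar product $A:R=\sum A_{ij}R_{ij}$ and its norm. The space of trace free symmetric matrices is $\Sy$, and $R^\circ$ is the trace free part of $R$. The symbol of $\PP$ is $\PP_\xi$. Let $\psi$ be smooth and radial, with $\psi=1$ for $|\xi|\le5/4$ and $\psi=0$ for $|\xi|\ge3/2$. Put $\varphi(\xi)=\psi(\xi)-\psi(2\xi)$ and $\triangle_j=\varphi(2^{-j}D)$. Then $\Be q$ consists of the $f=\sum_j\triangle_jf$ with $(2^{-j}\|\triangle_jf\|_\infty)_j\in\ell^q(\mathbb Z)$. In any critical space,
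\begin{equation}\label{basic}
\|k*f\|_Y\le\|k\|_1\|f\|_Y,\qquad\|k(D/\lambda)f\|_\infty\le C_{k,Y}\,\lambda\|f\|_Y\qquad(k\in\Sc\text{ real},\ \lambda>0).
\end{equation}
The first bound follows from \eqref{inv} and \eqref{fatou} by Riemann sums. The second follows from \eqref{inv} and the embedding in $\Sc'$, and gives the familiar inclusion $Y\subset\Be\infty$. Inclusions between critical spaces are continuous by the closed graph theorem.

The proofs use the transfer from high to low frequencies that underlies \cite{BP,Wa}. We show that adding a small, weakly null sequence to a datum $a$ has, in the limit, the effect of replacing $a$ by $a-\D S$. Here $S$ is a bounded tensor that does not depend on $a$. We prescribe $S$ by Nash's rank-one decomposition, whose use for this purpose we take from Coiculescu and Palasek \cite{CP,Pa}. This produces all of $\G$ from $\Be1$. If $Z\not\subset BMO^{-1}$, there are in addition oscillations whose $Z$ norm tends to zero. We couple them to oscillations of $R$ that are tangent to an ellipsoid in $\Sy$. The resulting $S$ has a normal component, and this allows us to stretch the ellipsoid of attainable values of $R$.

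Section \ref{s2} contains the proofs of Theorems \ref{univ} and \ref{gen}, and Section \ref{s3} those of Theorems \ref{large} and \ref{main}. Section \ref{s4}, which is independent of them, places $\G$ among the classical spaces.

\section{Proof of Theorems \ref{univ} and \ref{gen}}\label{s2}

\subsection{The second iterate}

The following bound is known; it is the reason why Koch--Tataru solutions stay in $BMO^{-1}$ (see \cite{ADT}).

\begin{lem}\label{V}
Let $u,v\in X_T$. Then $\|V(u,v)(t)\|_\infty\lesssim\|u\|_{X_t}\|v\|_{X_t}$ for $0<t<T$, and $V(u,v)(t)\to0$ in $L^1_{\rm loc}$ as $t\to0$. In particular, $u[a](t)\to a$ in $\Sc'$ for admissible $a$.
\end{lem}
\begin{pf}
For $t/2<s<t$ use $|u\odot v|\le s^{-1}\|u\|_{X_t}\|v\|_{X_t}$. For $s<t/2$, bound the heat kernel by $Ct^{-n/2}e^{-|x-y|^2/4t}$, cover $\R^n$ by a lattice of balls of radius $\sqrt{t/2}$, and apply the Cauchy--Schwarz inequality on each ball. This proves the bound. For a ball $B$ and $t\le1$,
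$$\int_B|V(u,v)(t)|\,dx\le C_B\int_0^t\!\!\int(1+|y|)^{-n-1}|u||v|\,dy\,ds .$$
The last integral is finite, so it tends to zero with $t$.
\end{pf}

We pass to subsequences without changing notation. For bounded sequences $(u_m)$, $(v_m)$ in $X_T$ define
\begin{equation}\label{Sigma}
\Sigma(u,v)=\lim_{j\to\infty}\ \lim_{m\to\infty}\int_0^{1/j}u_m\odot v_m\,dt,
\end{equation}
with weak limits of Radon measures on $\R^n$. The inner limits exist after a diagonal extraction. The outer one exists by monotonicity if $u=v$, and in general by polarization. On every open ball $B$ of radius less than $\sqrt T$, the total variation of $\Sigma(u,v)$ is at most $|B|\sup\|u_m\|_{X_T}\sup\|v_m\|_{X_T}$. Hence
\begin{equation}\label{Sigmab}
\|\Sigma(u,v)\|_\infty\le\sup_m\|u_m\|_{X_T}\ \sup_m\|v_m\|_{X_T}.
\end{equation}

Call a sequence of data $(h_m)$ \emph{null} if $\sup\|h_m\|_{(1)}<\infty$ and $h_m\to0$ in $\Sc'$. Then $e^{t\Delta}h_m\to0$ pointwise and boundedly on $(\tau,1)\times\R^n$ for each $\tau>0$. So for two null sequences and any $0<\tau\le1$,
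\begin{equation}\label{Q}
Q(h,h'):=\Sigma(e^{t\Delta}h,e^{t\Delta}h')=\lim_{m\to\infty}\int_0^\tau e^{t\Delta}h_m\odot e^{t\Delta}h'_m\,dt .
\end{equation}

We now prescribe $Q(h,h)$. Let $\theta_k$ run through the vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, $i<j$. The matrices $\theta_k\otimes\theta_k$ span the symmetric matrices, and their sum is $nI$. Choose linear forms $\ell_k$ with $R=\sum\ell_k(R)\theta_k\otimes\theta_k$, and $L>\max\|\ell_k\|$. The functions $\gamma_k=(L-\ell_k)^{1/2}$ are Lipschitz on $\{|R|\le1\}$, and
\begin{equation}\label{nash}
\sum_k\gamma_k(R)^2\,\theta_k\otimes\theta_k=nLI-R .
\end{equation}
Choose unit vectors $\xi_k\perp\theta_k$ with $\xi_k\ne\pm\xi_l$ for $k\ne l$. For a symmetric field $R$ with $\|R\|_\infty\le1$ put
$$\W_N[R](x)=2\sum_k\gamma_k(R(x))\,\theta_k\cos(N\xi_k\cdot x).$$

\begin{lem}\label{waves}
Let $\|R\|_\infty\le1$ and $N_m\to\infty$. Let $W_m$ be vector fields with $\|W_m\|_\infty\lesssim1$ and $W_m-\W_{N_m}[R]\to0$ in $L^2_{\rm loc}$. Put
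$$h_m=N_m\varphi(D/N_m)\PP W_m,\qquad U_m(s)=N_m^{-1}e^{sN_m^{-2}\Delta}h_m .$$
Then $(h_m)$ is null, $\|h_m\|_{\Be1}\lesssim1$, and for every $s\ge0$
\begin{equation}\label{Um}
\|U_m(s)\|_\infty\lesssim e^{-s/4},\qquad U_m(s)\otimes U_m(s)\to2e^{-2s}(nLI-R)\quad\text{weak* in }L^\infty .
\end{equation}
In particular, $Q(h,h)=nLI-R$.
\end{lem}
\begin{pf}
We have $U_m(s)=M_s(D/N_m)W_m$, where $M_s(\xi)=e^{-s|\xi|^2}\varphi(\xi)\PP_\xi$. Since $|\xi|\ge5/8$ on the support of $\varphi$, the kernel $K_s$ of $M_s(D)$ satisfies $\|K_s\|_1\lesssim e^{-s/4}$. This gives the bound in \eqref{Um}. The field $h_m$ has size $O(N_m)$ and spectrum in $|\xi|\sim N_m$, so it is bounded in $\Be1$ and null.

For $\alpha\in L^\infty$,
$$M_s(D/N)(\alpha\theta_ke^{\pm iN\xi_k\cdot x})=e^{\pm iN\xi_k\cdot x}\int K_s(y)\theta_k\,e^{\mp i\xi_k\cdot y}\alpha(x-y/N)\,dy .$$
As $N\to\infty$, the integral tends in $L^2_{\rm loc}$ to $\alpha M_s(\pm\xi_k)\theta_k=e^{-s}\alpha\theta_k$. Also, $M_s(D/N_m)$ maps a uniformly bounded sequence tending to zero in $L^2_{\rm loc}$ to another such sequence. Hence $U_m(s)-e^{-s}\W_{N_m}[R]\to0$ in $L^2_{\rm loc}$. By the Riemann--Lebesgue lemma and \eqref{nash}, $\W_N[R]\otimes\W_N[R]\to2(nLI-R)$ weak*. This proves \eqref{Um}. Integration over $0<s<N_m^2$ gives the value of $Q(h,h)$.
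\end{pf}

\subsection{The higher iterates}

Fix $T\le1$. Let $\mathcal I$ be the set of bounded sequences $(z_m)$ in $X_T$ such that
$$\lim_{\tau\to0}\ \sup_m\int_0^\tau\!\!\int_B|z_m|^2\,dx\,dt=0\qquad\text{for every ball }B .$$
It is a closed subspace of $\ell^\infty(X_T)$ and contains the constant sequences. Adding an element of $\mathcal I$ to a sequence does not change \eqref{Sigma}.

\begin{lem}\label{ideal}
If $(v_m)$ is bounded in $X_T$ and $(z_m)\in\mathcal I$, then $(\Bl(v_m,z_m))\in\mathcal I$.
\end{lem}
\begin{pf}
Fix $B$ and $\chi\in C_c^\infty$ with $\chi=1$ on $2B$. Constants in this proof do not depend on $m$ or $\tau$. Put $F=v_m\odot z_m$ and $V=V(v_m,z_m)$. By Lemma \ref{V}, $|V|\le C$ and $V(t)\to0$ in $L^2_{\rm loc}$ as $t\to0$. For positive times $F$ is locally bounded, and
$$(\partial_t-\Delta)|V|^2+2|\nabla V|^2=2V:F .$$
Multiply by $\chi^2$, integrate over $(t_0,\tau)\times\R^n$ and let $t_0\to0$. We get
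$$\int_0^\tau\|\chi\nabla V\|_2^2\,dt\le C\tau+C\int_0^\tau\!\!\int\chi^2|F|\le C\tau+C\Big(\int_0^\tau\!\!\int\chi^2|z_m|^2\Big)^{1/2}.$$
Write $V=\chi V+(1-\chi)V$. The operator $\PP$ is bounded on $L^2$, and the kernel of $\D$ is $O(|x-y|^{-n-1})$ off the diagonal. Hence $\|\D V\|_{L^2(B)}\le C\|\chi\nabla V\|_2+C$, and the lemma follows.
\end{pf}

We write $a_m\leadsto_Ta$ if $\|a_m\|_{(T)}\le\varepsilon_0$, $\|a\|_{(T)}\le\varepsilon_0$, and $u[a_m]\to u[a]$ locally uniformly on $(0,T)\times\R^n$. This implies $u[a_m](t)\to u[a](t)$ in $\Sc'$ for $0<t<T$. It does not imply $a_m\to a$ in $\Sc'$.

\begin{prop}\label{limit}
There is $\delta_1=\delta_1(n)>0$ with the following property. Let $(h_m)$ be null, with $\|h_m\|_{(1)}\le\delta\le\delta_1$. Then there are a subsequence and a symmetric $S\in L^\infty$ such that
$$\|S-Q(h,h)\|_\infty\lesssim\delta^3,$$
and $a+h_m\leadsto_Ta-\D S$ for every $T\le1$ and every $a$ with $\|a\|_{(T)}\le\varepsilon_0/2$.
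\end{prop}
\begin{pf}
Put $w_m=u[h_m]$ and, after extraction, $S=\Sigma(w,w)$. Theorem \ref{KT} gives $\|w_m\|_{X_1}\le2\delta$ and $\|w_m-e^{t\Delta}h_m\|_{X_1}\lesssim\delta^2$. By \eqref{Sigmab}, $\|S\|_\infty\le4\delta^2$ and $\|S-Q(h,h)\|_\infty\lesssim\delta^3$. Choose $\delta_1\le\varepsilon_0/2$ so small that $\|\D S\|_{(1)}\le\varepsilon_0/2$.

Let $u_m=u[a+h_m]$ and $z_m=u_m-w_m$. Then
$$z_m=e^{t\Delta}a-\Bl(u_m+w_m,z_m).$$
The linear map $(z_m)\mapsto(\Bl(u_m+w_m,z_m))$ has norm at most $4C_0\varepsilon_0=1/2$ on $\ell^\infty(X_T)$, and it preserves $\mathcal I$ by Lemma \ref{ideal}. Summing the Neumann series, we find $(z_m)\in\mathcal I$.

Every subsequence of $(u_m)$ has a further subsequence along which $\Sigma(u,u)$ exists and $u_m$ converges locally uniformly on $(0,T)\times\R^n$. Call the limit $\bar u$. Then $\|\bar u\|_{X_T}\le2\varepsilon_0$ and $\Sigma(u,u)=S$. Fix $(t,x)$ and split the time integral in $V(u_m,u_m)(t,x)$ at $\tau=1/j<t/2$. On $(\tau,t)$ dominated convergence applies. On $(0,\tau)$ we may replace $e^{(t-s)\Delta}$ by $e^{t\Delta}$ with an error at most $C_t\tau$. Indeed, the functions $\int_0^\tau|u_m|^2ds$ have uniformly bounded integrals over unit balls. Letting $m\to\infty$ and then $j\to\infty$, we obtain
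$$V(u_m,u_m)(t,x)\to V(\bar u,\bar u)(t,x)+e^{t\Delta}S(x).$$
The convergence is bounded by Lemma \ref{V}. Therefore $\bar u=e^{t\Delta}(a-\D S)-\Bl(\bar u,\bar u)$, and $\bar u=u[a-\D S]$ by Theorem \ref{KT}. This limit does not depend on the further subsequence, so the whole sequence converges.
\end{pf}

Since $S$ is independent of $a$, the cubic error can be removed by iteration.

\begin{prop}\label{real}
There is $\eta_0=\eta_0(n)>0$ such that the following holds. Let $T\le1$ and $\|a\|_{(T)}\le\varepsilon_0/4$, and let $R$ be symmetric with $\|R\|_\infty\le\eta\le\eta_0$. Then there are divergence free $g_j\in\Sc$ with
$$\|g_j\|_{\Be1}\lesssim\sqrt\eta,\qquad a+g_j\leadsto_Ta+\D R .$$
\end{prop}
\begin{pf}
Put $R^0=R$, and suppose that $\|R^i\|_\infty\le4^{-i}\eta$. Apply Lemma \ref{waves} to $\tilde R=4^i\eta^{-1}R^i$, with $N_m=m$ and $W_m=1_{B(0,m)}\W_m[\tilde R]$, and multiply the result by $2^{-i}\sqrt\eta$. This gives a null sequence $(h^i_m)$ of Schwartz fields with
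$$\|h^i_m\|_{\Be1}\lesssim2^{-i}\sqrt\eta,\qquad Q(h^i,h^i)=4^{-i}\eta\,nLI-R^i .$$
Let $S^i$ be given by Proposition \ref{limit} and put $R^{i+1}=S^i-Q(h^i,h^i)$. For small $\eta_0$,
$$\|R^{i+1}\|_\infty\le C(4^{-i}\eta)^{3/2}\le4^{-i-1}\eta,\qquad-\D S^i=\D(R^i-R^{i+1}).$$
In $u[a+h^0_{m_0}+\dots+h^k_{m_k}]$ let $m_k,\dots,m_0$ tend to infinity one after another. At each step the part of the datum that is held fixed has $\|\cdot\|_{(T)}$ norm at most $\varepsilon_0/4+C\sqrt\eta\le\varepsilon_0/2$. By Proposition \ref{limit}, the iterated limit is $u[a+\D(R-R^{k+1})]$. By Theorem \ref{KT} this tends to $u[a+\D R]$ as $k\to\infty$. Locally uniform convergence is metrizable, so we may select the $g_j$ among the sums $h^0_{m_0}+\dots+h^k_{m_k}$.
\end{pf}

\subsection{Proof of Theorem \ref{univ}}

Choose symmetric fields $R_m$ with $\|R_m\|_\infty\le1$ such that every symmetric $R$ with $\|R\|_\infty\le1$ is the limit in $L^2_{\rm loc}$ of a subsequence of $(R_m)$. Choose disjoint balls $B(x_m,m^2)$. Let $W=0$ outside these balls, and define
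$$W(x_m+my)=\W_m[R_m](y)\quad(|y|<m),\qquad u_0=\varphi(D)\PP W .$$
Then $u_0$ is bounded and has the required spectrum. Hence $\|u_0\|_{(t)}\lesssim\min(1,\sqrt t)$, and $u=u[\delta u_0]$ is global for small $\delta$.

Put $v(s)=e^{s\Delta}u_0$. Fix $t>0$ and let $\beta=\delta^2(1-e^{-2t})$. We have
\begin{equation}\label{exp}
u(t)=\delta v(t)-\D\big(\delta^2V(v,v)(t)+E\big),\qquad E=V(u-\delta v,u+\delta v)(t).
\end{equation}
By Theorem \ref{KT} and Lemma \ref{V}, $\|E\|_\infty\le C\delta^3\min(1,t^{3/2})$. So $\|E\|_\infty\le\beta/2$ if $\delta\le\delta_0(n)$.

Let $\|R\|_\infty\le1$, and pass to a subsequence along which $R_m\to R$ in $L^2_{\rm loc}$. Lemma \ref{waves} applies with $N_m=m$ and $W_m=W(x_m+m\,\cdot)$, and here $U_m(s)=v(s,x_m+m\,\cdot)$. By \eqref{Um} and the strong continuity of the heat semigroup on $L^1$,
$$V(v,v)(t,x_m+m\,\cdot)=\int_0^te^{(t-s)m^{-2}\Delta}\big(U_m(s)\otimes U_m(s)\big)\,ds\to(1-e^{-2t})(nLI-R)$$
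weak*. After a further extraction, $E(x_m+m\,\cdot)\to\beta R'$ weak*, with $\|R'\|_\infty\le1/2$. The fields $mv(t,x_m+m\,\cdot)$ have size $O(m)$ and spectrum in $|\xi|\sim m$, so they tend to zero in $\Sc'$. Thus \eqref{exp} gives
$$m\,u(t,x_m+m\,\cdot)\to\beta\,\D(R-R')\quad\text{in }\Sc'.$$
By \eqref{inv} and \eqref{fatou}, $\|\D(R-R')\|_Y\le\beta^{-1}\|u(t)\|_Y$.

Apply this conclusion to $2R'$, and continue in the same way. We obtain $R^0=R,R^1,R^2,\dots$ with
$$\|R^i\|_\infty\le2^{-i},\qquad\|\D(R^i-R^{i+1})\|_Y\le2^{-i}\beta^{-1}\|u(t)\|_Y .$$
Summation gives $\|\D R\|_Y\le2\beta^{-1}\|u(t)\|_Y$, which is \eqref{lower}. So $u(t)\in Y$ implies $\G\subset Y$. The converse holds because $u(t)\in\G$, by \eqref{exp} and Lemma \ref{V}. The last assertion follows from Proposition \ref{embed}. \hfill$\Box$

\subsection{Proof of Theorem \ref{gen}}

(a) Put $a_\lambda=\lambda a(\lambda\,\cdot)$. For $\lambda^2\le T$ we have $\|a_\lambda\|_{(1)}\le\varepsilon_1$. Along a sequence $\lambda\to0$, therefore, $a_\lambda$ converges in $\Sc'$ to some $a_0$ with $\|a_0\|_{(1)}\le\varepsilon_1$. Apply Proposition \ref{limit} to the null sequence $a_\lambda-a_0$ and put $a_*=a_0-\D S$. If $\varepsilon_1$ is small, then $\|a_*\|_{(1)}\le\varepsilon_0/4$ and
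\begin{equation}\label{zoom}
a_\lambda+g\leadsto_1a_*+g\qquad\text{whenever }\|g\|_{(1)}\le\varepsilon_0/4 .
\end{equation}

Let $\eta>0$ be small. Since $\G\not\subset Y$, there is $R$ with $\|R\|_\infty\le\eta$ and $a_*+\D R\notin Y$. By Lemma \ref{V} and \eqref{fatou}, $\|u[a_*+\D R](s)\|_Y>N$ for some $0<s<1$. By Proposition \ref{real} and \eqref{fatou}, there is $g\in\Sc$ with $\|g\|_{\Be1}\lesssim\sqrt\eta$ and $\|u[a_*+g](s)\|_Y>N$. By \eqref{zoom} and \eqref{fatou}, $\|u[a_\lambda+g](s)\|_Y>N$ for all small $\lambda$ in the sequence.

Take $h=\lambda^{-1}g(\cdot/\lambda)$ and $t=\lambda^2s$. Then
$$\|u[a+h](t)\|_Y>N,\qquad\|h\|_{\Be1}\lesssim\sqrt\eta,\qquad\|h\|_p=\lambda^{n/p-1}\|g\|_p .$$
It remains to choose first $\eta$ and then $\lambda$ small.

(b) In either Banach space consider the sets
$$F_k=\Big\{a:\ \|a\|_{(1/k)}\le\varepsilon_0,\ \sup_{0<t<1/k}\|u[a](t)\|_Y\le k\Big\},\qquad k\ge1 .$$
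They are closed by Theorem \ref{KT} and \eqref{fatou}, and they have empty interior by (a). Their union is the set of data with $\limsup_{t\to0}\|u[a](t)\|_Y<\infty$. \hfill$\Box$

\section{Proof of Theorems \ref{large} and \ref{main}}\label{s3}

In Sections \ref{s31}--\ref{s33}, $Z$ is a critical space with $\Be1\subset Z\not\subset BMO^{-1}$.

\subsection{Oscillations with small norm in $Z$}\label{s31}

The localization and commutator arguments in this subsection are borrowed from the theory of H-measures \cite{Ta}. Let $f$ be a bounded datum whose spectrum is compact and does not contain $0$. Define a field $G[f]$ of linear maps $\Sy\to\Sy$ by
$$G[f]A=-\tfrac12\nabla^s(-\Delta)^{-1}\PP(Af),\qquad A\in\Sy,$$
where $\nabla^sw=\frac12(\nabla w+\nabla w^{\mathsf T})$. The map $f\mapsto G[f]A$ has symbol $-\frac i2|\xi|^{-1}\Gamma_A(\xi/|\xi|)$, where
\begin{equation}\label{Gamma}
\Gamma_A(\omega)y=\omega\odot\PP_\omega A\PP_\omega y,\qquad|\omega|=1,\quad y\in\mathbb C^n .
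\end{equation}
We use the standard facts that $\|f\|_{BMO^{-1}}\sim\||D|^{-1}f\|_{BMO}$ and that Riesz transforms are bounded on $BMO$.

\begin{lem}\label{free}
There are $f_m\in Z\cap L^\infty$, with compact spectra in $\{|\xi|\ge1\}$, such that
\begin{equation}\label{fm}
\|f_m\|_Z\to0,\qquad\|f_m\|_{BMO^{-1}}\le1,
\end{equation}
and such that $y_m=|D|^{-1}f_m$ and $G_m=G[f_m]$ have the following properties.
\begin{itemize}
\item[\rm(a)] $(y_m,G_m)\to0$ weakly in $L^4_{\rm loc}$, and $\limsup_m\int_B(|y_m|^4+|G_m|^4)\lesssim|B|$ for every ball $B$.
\item[\rm(b)] $Q(f,f)$ exists and is constant. Every quadratic form in $(y_m,G_m)$ converges weakly in $L^2_{\rm loc}$ to a constant, and the limit of $|y_m|^2$ is positive.
\end{itemize}
\end{lem}
\begin{pf}
Property (a) follows from \eqref{fm} and the condition on the spectra. Indeed, $F_m=(y_m,G_m)$ is bounded in $BMO$. It tends to zero in $\Sc'$, because the symbols can be cut off near the origin. Testing with a bump function shows that the means of $F_m$ over $B$ are bounded. By the John--Nirenberg inequality, $F_m$ is bounded in $L^4(B)$, and so tends weakly to zero there. Its means therefore tend to zero, and the same inequality gives the bound in (a).

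Take $f\in Z\setminus BMO^{-1}$. By \eqref{basic}, the fields $(\psi(2^{-m}D)-\psi(2^mD))f$ belong to $L^\infty$, are bounded in $Z$, and tend to $f$ in $\Sc'$. Their $BMO^{-1}$ norms are finite, and tend to infinity by the Fatou property. After normalizing, translating and dilating, we obtain $f_m$ that satisfy \eqref{fm} and for which the mean oscillation of $|D|^{-1}f_m$ on $B(0,1)$ is bounded below.

Put $K_m=\|f_m\|_Z^{-1/2}$. Since $Z\subset\Be\infty$,
$$\|\nabla|D|^{-1}\psi(D/K_m)f_m\|_\infty\lesssim K_m\|f_m\|_Z\to0 .$$
Replace $f_m$ by a fixed small multiple of $(1-\psi(D/K_m))f_m$. Then \eqref{fm} still holds, the spectrum of $f_m$ lies in $|\xi|\ge K_m\to\infty$, and $\liminf\int_{B(0,1)}|y_m|^2>0$.

After extraction, $Q(f,f)$ and the weak limits of the products of two components of $F_m$ exist. These are finitely many bounded functions. Choose a common Lebesgue point $x_0$ at which the limit of $|y_m|^2$ is positive. For fixed $0<\lambda<1$, replacing $f_m$ by $\lambda f_m(x_0+\lambda\,\cdot)$ composes all these limits with $x\mapsto x_0+\lambda x$; for $Q$ this follows from \eqref{Q}. As $\lambda\to0$, the composed limits tend in $L^1_{\rm loc}$ to their values at $x_0$. A diagonal sequence, with $\lambda=1/j$ and $m=m_j$ large enough, therefore satisfies (b). We take $K_{m_j}\ge j$ to keep the condition on the spectra.
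\end{pf}

Fix this sequence. All its properties pass to subsequences.

\begin{lem}\label{cross}
Let $r_m:\R^n\to\Sy$ tend to zero weak* in $L^\infty$, and put $v_m=\D r_m$. Along any subsequence for which $Q(f,v)$ exists, and for every bounded measurable $A:\R^n\to\Sy$,
$$G_mA:r_m\to A:Q(f,v)\quad\text{weakly in }L^2_{\rm loc}.$$
Here $G_mA$ denotes the function $x\mapsto G_m(x)A(x)$.
\end{lem}
\begin{pf}
The sequence $(v_m)$ is null, and the left side is bounded in $L^2_{\rm loc}$. By linearity in $A$, it suffices to prove convergence in distributions for constant $A$. Let $\chi\in C_c^\infty$ and $g=Ae^{t\Delta}f_m$. Then
$$\int\chi\,A:(e^{t\Delta}f_m\odot e^{t\Delta}v_m)\,dx=-\int r_m:\nabla^s\PP e^{t\Delta}(\chi g)\,dx .$$
The kernel of $\nabla^s\PP e^{t\Delta}$ is $O((\sqrt t+|z|)^{-n-1})$, and $\|\chi(\cdot-z)-\chi\|_1\lesssim\min(1,|z|)$. So for $0<t\le1$, using \eqref{basic},
$$\big\|[\nabla^s\PP e^{t\Delta},\chi]g\big\|_1\lesssim\log(2/t)\|g\|_\infty\lesssim t^{-1/2}\log(2/t)\,\|f_m\|_Z .$$
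The integral of this over $(0,1)$ tends to zero. Finally,
$$-\int_0^1\nabla^s\PP e^{2t\Delta}(Af_m)\,dt=(1-e^{2\Delta})G_mA,$$
and $\|e^{2\Delta}G_m\|_\infty\lesssim\|f_m\|_Z\to0$ because the spectrum lies in $|\xi|\ge1$. Now use \eqref{Q} with $\tau=1$.
\end{pf}

For $A\in\Sy$ let $\Pi_A$ be the orthogonal projection of $\Sy$ onto $A^\perp$. By Lemma \ref{free}(b), the weak limits
$$\kappa_0(A)=\lim|G_mA|^2,\qquad\kappa(A)=\lim|\Pi_AG_mA|^2$$
are constants. The function $\kappa_0$ is a nonnegative quadratic form; let $\N\subset\Sy$ be its kernel. The function $\kappa$ is continuous and homogeneous of degree two, and $0\le\kappa\le\kappa_0$. The next lemma is where we use the algebraic structure of the nonlinearity.

\begin{lem}\label{alg}
We have $\N\ne\Sy$, and $\kappa(A)>0$ for every $A\notin\N$.
\end{lem}
\begin{pf}
Fix $\chi\in C_c^\infty$ with $\|\chi\|_2=1$. For a smooth matrix function $\sigma$ on the unit sphere, let $J_\sigma$ be the multiplier with symbol $(1-\psi(2\xi))|\xi|^{-1}\sigma(\xi/|\xi|)$. Put
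$$[\sigma]=\limsup_m\|\chi J_\sigma f_m\|_2 .$$
Then $0<[I]=[\PP_\omega]<\infty$, $[\Gamma_A]^2=4\kappa_0(A)$ and $[\Pi_A\Gamma_A]^2=4\kappa(A)$.

We claim that $J_\sigma(\chi f_m)-\chi J_\sigma f_m\to0$ in $L^2$. Let $\chi_1\in C_c^\infty$ equal $1$ near the support of $\chi$. The commutator of $J_\sigma$ and $\chi$ has order $-2$, and $\chi_1f_m\to0$ in $H^{-2}$ because $f_m\to0$ in $\Be\infty$. The remaining term $\chi J_\sigma((1-\chi_1)f_m)$ tends to zero uniformly, since the kernel of $J_\sigma$ is a Schwartz function away from the origin. This proves the claim. By Plancherel's theorem applied to $\chi f_m$, for finite sums we have
\begin{equation}\label{dom}
|\sigma(\omega)y|\le\sum_i|\sigma_i(\omega)y|\ \text{ for all }\omega\text{ and }y\in\mathbb C^n\quad\Longrightarrow\quad[\sigma]\le\sum_i[\sigma_i].
\end{equation}

For $A=I-n\,\omega\otimes\omega$, formula \eqref{Gamma} gives $\Gamma_A(\omega)y=\omega\odot\PP_\omega y$. Expanding this $A$ in a basis $(A_i)$ of $\Sy$, we get $|\PP_\omega y|\lesssim\sum_i|\Gamma_{A_i}(\omega)y|$. By \eqref{dom}, $\kappa_0(A_i)>0$ for some $i$. Thus $\N\ne\Sy$.

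Now fix $A\ne0$. We show that
\begin{equation}\label{ker}
\Pi_A\Gamma_A(\omega)y=0\quad\Longrightarrow\quad\Gamma_A(\omega)y=0 .
\end{equation}
Both maps are real, so we may take $y$ real. If $\Gamma_A(\omega)y=cA$ with $c\ne0$, then $A=\omega\odot w$ for some $w\perp\omega$. But then $A\PP_\omega y=\frac12(w\cdot y)\omega$. Hence $\PP_\omega A\PP_\omega y=0$ and $cA=0$, a contradiction.

By \eqref{ker} and compactness of $\{|\omega|=|y|=1\}$, for each $\epsilon>0$ there is $C_\epsilon$ with
$$|\Gamma_A(\omega)y|\le\epsilon|y|+C_\epsilon|\Pi_A\Gamma_A(\omega)y| .$$
If $\kappa(A)=0$, then \eqref{dom} gives $[\Gamma_A]\le\epsilon[I]$ for every $\epsilon$. So $A\in\N$.
\end{pf}

\subsection{Amplification}

Fix $\eta_1=\eta_1(n)>0$ such that $\|\D R\|_{(1)}\le\varepsilon_0/4$ whenever $\|R\|_\infty\le2\eta_1$. By Lemma \ref{alg} there is $A_0\in\Sy$ with $A_0\perp\N$ and $|A_0|=1$. Since $A_0$ is trace free, some unit vector $\omega_0$ is not an eigenvector of $A_0$. Then
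\begin{equation}\label{wave}
\phi=\D\big(\eta_1A_0\sin(\omega_0\cdot x)\big)=\eta_1\PP_{\omega_0}A_0\omega_0\,\cos(\omega_0\cdot x)
\end{equation}
is a nonzero shear flow.

Call a set $\K$ of admissible data \emph{closed} if $a_m\in\K$ and $a_m\leadsto_Ta$ for some $T\le 1$ imply $a\in\K$. Put $Z_\epsilon=\{b\in Z\cap L^\infty:\|b\|_Z<\epsilon\}$. It is essential below that $\phi$ does not depend on $\epsilon$.

\begin{prop}\label{amp}
Let $\K$ be closed, let $b_0$ be a bounded datum, and let $\epsilon>0$. If $b_0+Z_{2\epsilon}\subset\K$, then $b_0+\phi+Z_\epsilon\subset\K$.
\end{prop}
\begin{pf}
Call a bounded measurable $R:\R^n\to\Sy$ \emph{good} if $b_0+\D R+Z_\epsilon\subset\K$. For each $b\in Z_\epsilon$ there is $T\le1$ with
\begin{equation}\label{bT}
\|b_0+b\|_{(T)}\le\varepsilon_0/4 .
\end{equation}
Apply Proposition \ref{real} with $a=b_0+b$, and use $\Be1\subset Z$. We find $0<\eta<\eta_1$, independent of $b$, such that every $R$ with $\|R\|_\infty\le\eta$ is good.

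\emph{Step 1. A family of ellipsoids.} Let $P$ and $P'$ be the orthogonal projections of $\Sy$ onto $\N$ and $\N^\perp$. For $R\in\Sy$ and $0\le s\le s_1:=1-\eta^2/\eta_1^2$ put
$$H_s(R)=(1+s)|PR|^2+(1-s)|P'R|^2,\qquad\dot H(R)=|PR|^2-|P'R|^2 .$$
Note that $H_s(R)\le\eta^2$ implies $|R|\le\eta_1$. Consider the statement
\begin{equation}\tag{$*_s$}
\text{every measurable }R:\R^n\to\Sy\text{ with }H_s(R)\le\eta^2\text{ a.e. is good.}
\end{equation}
We know $(*_0)$. It suffices to prove $(*_{s_1})$, which applies to the tensor in \eqref{wave}.

The gradient $\nabla H_s(R)=2(1+s)PR+2(1-s)P'R$ lies in $\N$ only if $R\in\N$, and in that case $\dot H(R)=|R|^2$. By Lemma \ref{alg}, $\kappa(\nabla H_s(R))$ has a positive minimum $\mu$ on the compact set where $|R|=1$, $\dot H(R)\le1/2$ and $0\le s\le s_1$. Since $\dot H(R)\ge-|R|^2$ and $\kappa\ge0$, it follows that
\begin{equation}\label{coer}
\mu\dot H(R)+2\kappa(\nabla H_s(R))\ge\tfrac\mu2|R|^2\qquad(R\in\Sy,\ 0\le s\le s_1).
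\end{equation}
We shall show that $(*_s)$ implies $(*_{s'})$ whenever $s'=s+\mu\delta^{5/2}\le s_1$ and $\delta$ is below a threshold independent of $s$. Finitely many such steps give $(*_{s_1})$. So assume $(*_s)$, and let $R$ be a field with $H_{s'}(R)\le\eta^2$ a.e.

\emph{Step 2. Tangential oscillations.} Put $A(x)=\nabla H_s(R(x))$, so that $|A|\le4|R|$. Let $\Lambda\ge1$. After extraction, $G_m1_{\{|G_m|\le\Lambda\}}$ has a weak* limit $\bar G$. Define
$$r_m=\Pi_A\big(G_m1_{\{|G_m|\le\Lambda\}}-\bar G\big)A,\qquad v_m=\D r_m .$$
Then $|r_m|\le8\Lambda\eta_1$, $r_m\to0$ weak*, and
\begin{equation}\label{tang}
A:r_m=0 .
\end{equation}
Extract again so that $Q(f,v)$ and $Q(v,v)$ exist. We have
$$G_mA:r_m=|\Pi_AG_mA|^2-|\Pi_AG_mA|^21_{\{|G_m|>\Lambda\}}-\Pi_AG_mA:\bar GA .$$
The first term is a quadratic form in $G_m$ with bounded coefficients that do not depend on $m$, so it converges weakly to $\kappa(A(x))$. The third converges weakly to zero. The second is at most $\Lambda^{-2}|G_m|^4|A|^2$ in absolute value. By Lemmas \ref{free}(a) and \ref{cross},
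$$A:Q(f,v)\ge\kappa(A)-C\Lambda^{-2}|R|^2\quad\text{a.e.},$$
with $C=C(n)$. Fix $\Lambda$ with $2C\Lambda^{-2}\le\mu/4$. Then \eqref{coer} gives
\begin{equation}\label{gain}
\mu\dot H(R)+2A:Q(f,v)\ge\tfrac\mu4|R|^2\quad\text{a.e.}
\end{equation}
From now on constants may depend on $n$ and $\Lambda$, but not on $R$, $s$, $m$ or $\delta$.

\emph{Step 3. The inductive step.} Put $h_m=\delta f_m-\delta^{3/2}v_m$. This sequence is null, and $\|h_m\|_{(1)}\le2\delta\le\delta_1$ for small $\delta$. Let $S$ be given by Proposition \ref{limit}, and put $S'=(S-\delta^2Q(f,f))^\circ$. Since $Q(f,f)$ is constant,
\begin{equation}\label{Sprime}
\D S'=\D S,\qquad\|S'+2\delta^{5/2}Q(f,v)^\circ\|_\infty\le C\delta^3 .
\end{equation}
Let $R_m=R+S'-\delta^{3/2}r_m$. By \eqref{tang}, \eqref{Sprime} and \eqref{gain},
\begin{align*}
H_s(R_m)&=H_s(R)+A:S'+H_s(S'-\delta^{3/2}r_m)\\
&\le H_{s'}(R)-\delta^{5/2}\big(\mu\dot H(R)+2A:Q(f,v)\big)+C\delta^3\\
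&\le H_{s'}(R)-\tfrac\mu4\delta^{5/2}|R|^2+C\delta^3 .
\end{align*}
Where $|R|\ge\eta/2$, this is at most $\eta^2-\mu\eta^2\delta^{5/2}/16+C\delta^3$. Elsewhere it is at most $\eta^2/2+C\delta^3$. So for $\delta$ below a threshold independent of $s$ and $R$, we have $H_s(R_m)\le\eta^2$ a.e., and also $\|S'\|_\infty\le\eta_1$. By $(*_s)$, every $R_m$ is good.

Let $b\in Z_\epsilon$, choose $T$ as in \eqref{bT}, and put $a=b_0+b+\D(R+S')$. Then $\|a\|_{(T)}\le\varepsilon_0/2$. For large $m$ we have $b+\delta f_m\in Z_\epsilon$ by \eqref{fm}, and therefore
$$a+h_m=b_0+(b+\delta f_m)+\D R_m\in\K .$$
By Proposition \ref{limit}, $a+h_m\leadsto_Ta-\D S=b_0+b+\D R$. Since $\K$ is closed, $R$ is good. This proves $(*_{s'})$.
\end{pf}

\subsection{Proof of Theorem \ref{large}}\label{s33}

By scaling we may ignore the condition $t<1/N$. Let $\K$ be the set of admissible $a$ with $\sqrt t\,\|u[a](t)\|_\infty\le N$ for all $0<t<T^*(a)$. These solutions are global.

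The set $\K$ is closed. Indeed, let $a_m\in\K$ and $a_m\leadsto_Ta$. A subsequence of $u[a_m]$ converges locally uniformly on $(0,\infty)\times\R^n$. The limit obeys the same bound, and it is a bounded mild solution on $[t_0,\infty)$ for each $t_0>0$. It equals $u[a]$ for $t<T$, hence for all $t$ by uniqueness.

If the first assertion fails, then $Z_{1/N}\subset\K$. Applying Proposition \ref{amp} $k$ times, we get $k\phi+Z_{2^{-k}/N}\subset\K$. In particular $k\phi\in\K$ for every $k\ge1$. This is impossible, since $u[k\phi](t)=ke^{-t}\phi$.

For $n=2$, define $\K$ by the bound $\|u[a](t)\|_{\Be\infty}\le N$ instead. In the plane, bounded mild solutions are global \cite{GMS}, and by \cite{ST} they satisfy
$$\|u(t_0+t)\|_\infty\le C\|u(t_0)\|_\infty\exp\big(Ct\|\operatorname{curl}u(t_0)\|_\infty\big).$$
With $t_0=T/2$, this supplies the uniform bounds needed in the compactness argument. By \eqref{fatou}, $\K$ is again closed, and we conclude as before. \hfill$\Box$

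\subsection{Proof of Theorem \ref{main}}

Assume (iii). By Theorem \ref{KT}, $a\mapsto u[a]$ is analytic from a neighbourhood of $0$ in $Z$ into $X_\infty$. By \eqref{basic} and Lemma \ref{V},
$$\sup_{t>0}\|e^{t\Delta}a\|_Y\lesssim\|a\|_Z,\qquad\sup_{t>0}\|\Bl(u,v)(t)\|_Y\lesssim\sup_{t>0}\|V(u,v)(t)\|_\infty\lesssim\|u\|_{X_\infty}\|v\|_{X_\infty}.$$
So (ii) follows from \eqref{mild}. Clearly (ii) implies (i).

Assume (i). By scaling, it holds with $T=\infty$. Theorem \ref{gen}(a), with $a=0$, gives $\G\subset Y$. Letting $t\to0$ and using \eqref{fatou}, we see that $\|a\|_Y\le1$ for all $a\in Z\cap L^\infty$ that are small in $Z$. Hence $\|a\|_Y\lesssim\|a\|_Z$ on $Z\cap L^\infty$. For general $a\in Z$, apply this to $e^{s\Delta}a$ and let $s\to0$. Thus $Z\subset Y$.

For the remaining inclusion we use the known fact that smallness in $\Be\infty$ implies regularity (compare \cite{CS}). Let $\gamma>0$, and choose $\epsilon>0$ such that $\|u[a](t)\|_Y\le\gamma$ for all $t<T^*(a)$ whenever $a\in Z\cap L^\infty$ and $\|a\|_Z<\epsilon$. For such $a$, the function $M(t)=\sup_{0<s\le t}\sqrt s\,\|u[a](s)\|_\infty$ is continuous, and $M(0+)=0$. The integral equation on $(s/2,s)$ and \eqref{basic} give
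$$\sqrt s\,\|u[a](s)\|_\infty\le C\gamma+C\sqrt s\int_{s/2}^s(s-\tau)^{-1/2}\tau^{-1}M(s)^2\,d\tau .$$
Hence $M\le C\gamma+CM^2$. If $\gamma$ is small, continuity yields $M\le2C\gamma$ on $(0,T^*(a))$. By Theorem \ref{large} this forces $Z\subset BMO^{-1}$. So (iii) holds. \hfill$\Box$

\section{Comparison with other critical spaces}\label{s4}

For $1\le q<\infty$ we use the norm of Frazier and Jawerth \cite{FJ},
$$\|f\|_{\dot F^{-1}_{\infty,q}}^q=\sup_{J}\frac1{|J|}\int_J\ \sum_{2^{-j}\le\ell(J)}|2^{-j}\triangle_jf|^q\,dx,$$
where $J$ runs over cubes and $\ell(J)$ is the side length. We put $\dot F^{-1}_{\infty,\infty}=\Be\infty$.

\begin{prop}\label{embed}
The space $\G$ is critical. For $1\le q\le\infty$,
\begin{itemize}
\item[\rm(a)] $\Be q\subset\G$ if and only if $q=1$;
\item[\rm(b)] $\G\subset\Be q$ if and only if $q=\infty$;
\item[\rm(c)] $\G\subset\dot F^{-1}_{\infty,q}$ if and only if $q\ge2$.
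\end{itemize}
\end{prop}
\begin{pf}
The space $\G$ is the quotient of the bounded symmetric fields by the kernel of $\D$. Property \eqref{inv} is clear, and \eqref{fatou} follows from weak* compactness. Every $f\in\Be1$ equals $\D R$ with
$$R=2\sum_j\Delta^{-1}\nabla^s\triangle_jf,\qquad\|R\|_\infty\lesssim\|f\|_{\Be1}.$$
Riesz transforms map $L^\infty$ to $BMO$, so $\G\subset BMO^{-1}=\dot F^{-1}_{\infty,2}$. This proves the three inclusions.

For the converses consider shear flows $f=g'(x_1)e_2$. If $g$ is bounded, then $f=\D(2g\,e_1\odot e_2)\in\G$. Conversely, let $f=\D R$. Average $R$ over translations by large cubes in $x_2,\dots,x_n$ and take a weak* limit. We may thus assume $R=R(x_1)$. Then $g'=R_{12}'$, so $g$ is bounded.

For (a), take $g=\sum_{j\ge1}j^{-1}\cos(2^jx_1)$. It is unbounded, while $f\in\Be q$ for all $q>1$.

For (b), take $g=\operatorname{sgn}x_1$. Then $2^{-j}\|\triangle_jf\|_\infty$ is positive and independent of $j$.

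For (c), take the classical Riesz product
$$g=\operatorname{Im}\prod_{k=1}^K\big(1+iK^{-1/2}\cos(4^kx_1)\big).$$
We have $|g|\le\sqrt e$, and the Fourier coefficient of $g$ at $4^k$ is $K^{-1/2}/2$ for $1\le k\le K$. So the mean of $|4^{-k}\triangle_{2k}f|$ over $[0,2\pi]^n$ is at least $K^{-1/2}/2$. Therefore $\|f\|_{\dot F^{-1}_{\infty,q}}\gtrsim K^{1/q-1/2}$, while $\|f\|_\G\lesssim1$.
\end{pf}

By (b), Theorems \ref{univ} and \ref{gen} apply to $Y=\Be r$ for every $r<\infty$, and by (c) they apply to $Y=\dot F^{-1}_{\infty,r}$ for $r<2$. For $q>2$ the spaces $\Be q$ and $\dot F^{-1}_{\infty,q}$ are not contained in $BMO^{-1}$. So Theorem \ref{main} contains the discontinuity statements of \cite{BP,Yo,DY}, as well as that of \cite{Wa}.

The sum of two critical spaces is critical, because bounded sequences in $\Be\infty$ have subsequences that converge in $\Sc'$. Theorem \ref{main} therefore shows exactly how Wang's spaces must be enlarged. For $1\le q\le2$, the smallest critical space that contains $\Be q$ and in which NS is well-posed for small data is $\Be q+\G$. For $q=1$ this is $\G$ itself, and for $q>2$ there is no such space.

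\end{document}
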